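# Extremes of the internal energy of the Potts model on regular graphs of every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Jenssen, Perkins and Roberts conjectured that, among $d$-regular graphs, $K_{d,d}$ minimises and $K_{d+1}$ maximises the internal energy per particle of the antiferromagnetic $q$-colour Potts model. This was known for $d\le3$, and for $d=4$ with $q\ge5$. We prove both bounds for every degree and temperature when $q\ge12d$. We prove the upper bound at every temperature when $q=2$, and when $d$ is large in terms of $q$. We show that the lower bound is false when $d\ge4$ and $q\le d/2+1$. For the Ising model we find asymptotically the temperature at which it first fails.

## 1. Results

Graphs are finite and simple. For a graph $G$ on $n$ vertices and a colouring $\sigma\in[q]^{V(G)}$, let $m(\sigma)$ be the number of monochromatic edges. The antiferromagnetic Potts model gives $\sigma$ probability $e^{-\beta m(\sigma)}/Z_G$, where $\beta>0$. Its free energy and internal energy per particle are
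$$F_G=\frac1n\log Z_G,\qquad U_G=-\frac{\partial F_G}{\partial\beta}=\frac1n\,\mathbb E\,m(\sigma).$$
For $d$-regular $G$ we study the inequalities
$$\textbf{(L)}\quad U_G\ge U_{K_{d,d}},\qquad\qquad \textbf{(U)}\quad U_G\le U_{K_{d+1}}.$$

**Previous work.** Davies, Jenssen, Perkins and Roberts [1] proved (L) and (U) for $d\le3$ and all $q\ge2$, $\beta>0$. Their Conjecture 1 asserts both for every $d$. Davies [2] proved both for $d=4$ and $q\ge5$. The proofs for $d=3,4$ are computer-assisted. To my knowledge, no degree $d\ge5$ had been settled for any $q$.

Integrating (L) and (U) gives the weaker bounds $F_{K_{d+1}}\le F_G\le F_{K_{d,d}}$. Lee and Seo [3] recently proved the first of these in general. The second is known for bipartite $G$ (Galvin [4]), for $q=2$ (Zhao [5]), and for triangle-free $G$ or $\beta=\infty$ (Sah, Sawhney, Stoner and Zhao [6]). In general it is a case of Conjecture 1.16 of [6], which [3] records as open.

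**New results.**

**Theorem 1.** Let $d,q\ge2$ and $\beta>0$ satisfy $q\ge12d(1-e^{-\beta})$. Then every $d$-regular graph satisfies (L) and (U). Equality holds only for disjoint unions of copies of $K_{d,d}$ and of $K_{d+1}$, respectively.

In particular, if $q\ge12d$, then (L), (U) and $F_G\le F_{K_{d,d}}$ hold for all $\beta>0$.

**Theorem 2.** For each $q\ge2$ there is $d_0(q)$ such that (U) holds for all $d\ge d_0(q)$ and all $\beta>0$, with equality only for disjoint unions of copies of $K_{d+1}$. One may take $d_0(2)=2$.

**Theorem 3.** If $d\ge4$ and $2\le q\le d/2+1$, then some $d$-regular graph violates (L) for all sufficiently large $\beta$.

Thus Conjecture 1 of [1] is false in every degree $d\ge4$. The least number of colours from which it holds lies between $d/2+1$ and $12d$.

**Theorem 4.** For $q=2$, let $\beta_*(d)$ be the infimum of those $\beta>0$ at which some $d$-regular graph violates (L). Then $\beta_*(d)=(2+o(1))/d$.

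This agrees asymptotically with the uniqueness threshold $\log\frac d{d-2}$ of the $d$-regular tree.

I do not claim that the constant $12$ is optimal. The theorems also do not settle (U) at all temperatures when $q\ge3$ and $q/12<d<d_0(q)$. None of the proofs uses a computer.

**Notation.** Put $\lambda=e^{-\beta}$ and $\theta=1-\lambda$. We write $\mathbf e_i$ for unit vectors, $\mathbf 1$ for the all-ones vector, $[\,\cdot\,]$ for indicators, and $\operatorname{osc}x=\max_i x_i-\min_i x_i$. Products and quotients of vectors are coordinatewise.

## 2. Counterexamples: proof of Theorem 3

We let $\lambda\to0$ and use $U_G=\lambda\,\partial F_G/\partial\lambda$.

**The case $q\ge3$.** The graph $K_{d,d}$ has a proper colouring. It also has a colouring with $m=1$: give both ends of one edge colour 1, and give the rest of the two sides colours 2 and 3. Hence $U_{K_{d,d}}=\Theta(\lambda)$.

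Let $H$ be the complete $q$-partite graph with parts of size two. Any three vertices of $H$ span at least two edges. So in a $q$-colouring of $H$ with $m\le1$, all colour classes have size two. At least $q-1$ of them are parts, and therefore all of them are.

Put $r=d-2q+2\ge0$. Let $G$ be the Cartesian product $H\,\square\,K_{r,r}$, or $G=H$ if $r=0$. It is $d$-regular. It has a proper $q$-colouring: colour each copy of $H$ by its parts, shifting the colours cyclically on one side of $K_{r,r}$.

In a colouring of $G$ with $m\le1$, every copy of $H$ is coloured by its parts. Monochromatic edges between copies then come in pairs, so $m=0$. Hence $U_G=O(\lambda^2)$, and (L) fails. For $d=4$ and $q=3$, the graph $G$ is the octahedron.

**The case $q=2$.** We use the hypercube $Q_d$. For a bipartite graph, exchanging the colours on one side gives $Z_G=\sum_{S\subseteq V}\lambda^{|\partial S|}$, where $\partial S$ is the edge boundary. Put $A_k=\sum_{|S|=k}\lambda^{|\partial S|}$ and $W=1+A_1+A_2+A_3$. With $\phi=\lambda^{-2}-1$, every $d$-regular bipartite graph has
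$$A_1=n\lambda^d,\qquad A_2=\lambda^{2d}\left(\tbinom n2+\tfrac{nd}2\phi\right),\qquad A_3=\lambda^{3d}\left(\tbinom n3+\tfrac{nd(n-2)}2\phi+n\tbinom d2\phi^2\right).$$
Since $A_k=O(\lambda^{k(d-2)+2})$ for $k\le3$, expanding the logarithm gives
$$\tfrac1n\log W=\lambda^d+\tfrac12\lambda^{2d}(d\phi-1)+\lambda^{3d}\left(\tfrac13-d\phi+\tbinom d2\phi^2\right)+O(\lambda^{4d-4}).$$
The displayed terms do not depend on the graph. The difference $Z_G/2-W$ enumerates the unordered cuts with at least four vertices on each side.

In $K_{d,d}$, the 4-cycles give at least $\frac12\binom d2^2$ such cuts of size $4d-8$. This is $d(d-1)^2/16$ per vertex.

In $Q_d$, the edge-isoperimetric inequality [10] states that $|\partial S|\ge|S|(d-\log_2|S|)$, with equality only for subcubes. The bound is strictly concave in $|S|$. Checking $|S|=4$ and $|S|=2^{d-1}$ shows that all such cuts have size at least $4d-8$. Equality holds only for square faces and, when $d=4$, for the four coordinate cuts. Their number per vertex is
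$$\frac{d(d-1)}8+\frac{[d=4]}4<\frac{d(d-1)^2}{16}.$$

So the power series $F_{K_{d,d}}-F_{Q_d}$, with its constant term removed, is positive for small $\lambda>0$. Its leading coefficient is therefore positive, and differentiating gives $U_{K_{d,d}}>U_{Q_d}$ for small $\lambda$. ∎

## 3. Proof of Theorem 1

We compare $G$ with the extremal graph along self-avoiding paths. The recursion is a continuous variant of those of Weitz [7], Gamarnik and Katz [8], and Liu, Sinclair and Srivastava [9]. Put
$$\gamma=\frac1{q-\theta d},\qquad \tau=\theta d\gamma\le\frac1{11},\qquad \alpha=\frac{(1-\tau)^2}{1+\tau}.$$
Note that $1/q=\gamma/(1+\tau)$.

### 3.1 Local estimates

A *pin* is a vector $\mathbf 1-\theta\nu$, where $\nu$ is a probability vector on $[q]$. Let
$$\mathcal W_k=\Big\{Y\in(0,1]^q:\sum_c(1-Y_c)\le\theta k\Big\}.$$
These sets are convex, pins lie in $\mathcal W_1$, and $\mathcal W_k\mathcal W_l\subseteq\mathcal W_{k+l}$. For a pin $a$, colours $i\ne j$ and $Y\in\mathcal W_{d-1}$, define
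$$D(Y)=\frac{Y_i-Y_j}{\langle a,Y\rangle}.$$
Then $1/\gamma\le\langle a,Y\rangle\le q$ and $|D(Y)|\le\tau$. Write $\rho(Y,Y')=\operatorname{osc}\log(Y/Y')$.

**Lemma 5.** Let $Y,Y'\in\mathcal W_{d-1}$.

(a) If $Y'=bY$ for a pin $b$, then $|D(Y)-D(Y')|\le\theta\gamma(1+\tau)$. If moreover $b=\mathbf 1-\theta\mathbf e_i$ and $Y_i\ge1-\tau$, then $D(Y)-D(Y')\ge\theta\gamma\alpha$.

(b) $|D(Y)-D(Y')|\le\gamma\rho(Y,Y')$.

(c) If all entries of $Y$ and $Y'$ are at least $1-\tau$, then for some $\omega\in[\frac{1-\tau}{1+\tau},1]$,
$$D(Y)-D(Y')\ge\gamma\omega\Big(\log\frac{Y_i}{Y_j}-\log\frac{Y'_i}{Y'_j}\Big)-\gamma\tau\rho(Y,Y').$$

*Proof.* For $b=\mathbf 1-\theta\nu$, part (a) follows from
$$D(Y)-D(Y')=\theta\,\frac{\nu_iY_i-\nu_jY_j-D(Y')\langle a,\nu Y\rangle}{\langle a,Y\rangle}.$$

For (b) and (c), put $Y^s=(1-s)Y'+sY$, $p=Y^s/\langle a,Y^s\rangle$ and $\xi=(Y-Y')/Y^s$. The order of the coordinates of $\xi$ does not depend on $s$, and $\int_0^1\xi\,ds=\log(Y/Y')$. Hence $\int_0^1\operatorname{osc}\xi\,ds=\rho(Y,Y')$. With the weighted mean $\bar\xi=\sum_c a_cp_c\xi_c$,
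$$\frac{d}{ds}D(Y^s)=p_i(\xi_i-\bar\xi)+p_j(\bar\xi-\xi_j)=p_i(\xi_i-\xi_j)+(p_i-p_j)(\xi_j-\bar\xi).$$
Since $p_c\le\gamma$, the middle expression has absolute value at most $\gamma\operatorname{osc}\xi$. This gives (b).

In (c) we have $p_i\ge(1-\tau)/q$ and $|p_i-p_j|\le\gamma\tau$. Integrate the last expression, using that $\xi_i-\xi_j$ has constant sign. ∎

### 3.2 The recursion

Paths are ordered and have distinct vertices. For a path $P=(v_0,\dots,v_\ell)$ of length $|P|=\ell\ge1$, let $C(P)$ be the set of neighbours of $v_\ell$ outside $P$. Let $I(P)=\{r\le\ell-2:v_r\sim v_\ell\}$, so that $|C(P)|+|I(P)|=d-1$. For $y\in C(P)$, let $Py$ be the extended path.

Given pins $a_0,\dots,a_{\ell-1}$, let $\mathbb P_P$ be the law on colourings of $G-P$ with weight
$$\lambda^{m(\sigma)}\prod_{r<\ell}\ \prod_{y\sim v_r,\ y\notin P}a_r(\sigma_y).$$
Define
$$X_P(i)=\mathbb E_P\prod_{y\in C(P)}\big(1-\theta[\sigma_y=i]\big),\qquad Y_P=X_P\prod_{r\in I(P)}a_r.$$
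Then $X_P\in\mathcal W_{|C(P)|}$ and $Y_P\in\mathcal W_{d-1}$.

Given all other colours, the weight vector at a vertex is a product of at most $d$ pins. So every one-vertex marginal is at most $\gamma$, and hence $X_P(i)\ge1-\tau$.

Tilt $\mathbb P_P$ by $\prod_{y\in C(P)}a_\ell(\sigma_y)$, where $a_\ell=\mathbf 1-\theta(s\mathbf e_i+(1-s)\mathbf e_j)$. The marginal at $y\in C(P)$ is then proportional to $a_\ell Y_{Py}$. The normalising constant is $X_P(j)$ at $s=0$ and $X_P(i)$ at $s=1$. Differentiating its logarithm in $s$ gives
$$\log\frac{X_P(i)}{X_P(j)}=-\theta\int_0^1\sum_{y\in C(P)}D(Y_{Py})\,ds,\tag{1}$$
where $D$ is formed with $a=a_\ell$.

### 3.3 Comparison with the extremal graph

Let $K$ be $K_{d+1}$ or $K_{d,d}$, and put $L=|V(K)|-1$. All paths of a given length $\ell\le L$ in $K$ are equivalent under automorphisms. Write $X^*_\ell$, $Y^*_\ell$, $I^*_\ell$ for the corresponding objects in $K$, formed with the same pins as in $G$.

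Call a path of length $k\ge2$ in $G$ *bad* in the following cases.

- For $K=K_{d+1}$: its ends are nonadjacent.
- For $K=K_{d,d}$: its ends are nonadjacent and $k$ is odd, or they are adjacent and $k$ is even.

Let $d^km_k$ be the number of bad paths of length $k$. Let $h(P)$ count the bad terminal segments of $P$, so that $h(P)=|I(P)\triangle I^*_\ell|$ when $\ell\le L$. Extending bad segments backwards gives
$$H_\ell:=d^{-\ell}\sum_{|P|=\ell}h(P)\le m_2+\dots+m_\ell.$$

**Lemma 6.** For $K=K_{d+1}$ we have $H_\ell\le\binom\ell2m_2$. For $K=K_{d,d}$ we have $H_\ell\le\lfloor\ell/2\rfloor m_2+\lfloor(\ell-1)^2/4\rfloor m_3$.

*Proof.* Let $(v_0,\dots,v_k)$ be bad. For the clique, take the least $j\ge2$ with $v_0\not\sim v_j$. Then $(v_0,v_{j-1},v_j)$ is bad. Given $j$ and this triple, there are at most $d^{k-2}$ choices for the other vertices. So $m_k\le(k-1)m_2$.

For $K_{d,d}$ and odd $k$, take the least odd $j$ with $v_0\not\sim v_j$. Then $(v_0,v_{j-2},v_{j-1},v_j)$ is bad, so $m_k\le\frac{k-1}2m_3$. For even $k\ge4$, either $(v_0,\dots,v_{k-1})$ is bad or $v_0v_{k-1}v_k$ is a triangle. So $m_k\le m_{k-1}+m_2$. Now sum over $k$. ∎

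For $|P|=\ell\le L$, put $\epsilon(P)=\theta^{-1}\sup\rho(X_P,X^*_\ell)$, with the supremum over all pins. For longer paths put $\epsilon(P)=0$.

Remove from $Y_P$ and $Y^*_\ell$, one at a time, the pins whose indices they do not share. Lemma 5(a) and (b) give
$$|D(Y_P)-D(Y^*_\ell)|\le\theta\gamma\big((1+\tau)h(P)+\epsilon(P)\big).$$
The numbers of summands in (1) for $G$ and for $K$ differ by at most $h(P)$, and $|D|\le\tau$. Subtracting the two identities gives
$$\epsilon(P)\le\tau h(P)+\frac\tau d\sum_{y\in C(P)}\big((1+\tau)h(Py)+\epsilon(Py)\big).\tag{2}$$
When $\ell=L$, the sum for $K$ is empty and the term $\tau h(P)$ alone suffices.

Put $\epsilon_\ell=d^{-\ell}\sum_{|P|=\ell}\epsilon(P)$. Iterating (2) yields
$$\epsilon_\ell\le\tau H_\ell+(1+2\tau)\sum_{j\ge1}\tau^jH_{\ell+j}.$$
The three coefficient sequences in Lemma 6 have generating functions
$$\frac{\tau^2}{(1-\tau)^3},\qquad\frac{\tau^2}{(1-\tau)(1-\tau^2)},\qquad\frac{\tau^3}{(1-\tau)^2(1-\tau^2)}.$$
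Evaluating the resulting bounds at $\tau=1/11$ gives
$$\epsilon_2\le0.49\,m_2\qquad(K=K_{d+1}),\tag{3}$$
$$\epsilon_2\le0.23\,m_2+0.14\,m_3,\qquad\epsilon_3\le0.33\,m_2+0.36\,m_3\qquad(K=K_{d,d}).\tag{4}$$
Iterating (2) with the trivial bound $h(P)\le|P|-1$ also gives, for every path $Q$ of length 2,
$$\epsilon(Q)\le\tau+(1+2\tau)\big((1-\tau)^{-2}-1\big)\le0.34.\tag{5}$$

### 3.4 The main terms

Now fix $a_0=\mathbf 1-\theta\mathbf e_1$ and $(i,j)=(1,2)$. Condition on $\sigma_{v_0}=1$. By colour symmetry, the edge $P=(v_0,v_1)$ is monochromatic with probability $g(R_P)$, where
$$R_P=\log\frac{X_P(1)}{X_P(2)},\qquad g(R)=\frac{\lambda e^R}{\lambda e^R+q-1}.$$
We have $|R_P|\le-\log(1-\tau)$, $g'>0$ and $|(\log g')'|\le1$. For a path $Q$ of length 2, with $a_1$ as in (1), put
$$T(Q)=\frac1{\theta\gamma}\int_0^1\big(D(Y_2^*)-D(Y_Q)\big)\,ds.$$
By (1) and the mean value theorem, $U_G-U_K$ is a positive multiple of
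$$\Sigma=d^{-2}\sum_{|Q|=2}w_QT(Q)$$
for some weights $w_Q\in[(1-\tau)^2,1]$. We will use
$$(1-\tau)^2\alpha\ge0.62,\qquad(1-\tau)^2\,\tfrac{1-\tau}{1+\tau}\,\alpha\ge0.52.$$

**The clique.** Here $Y_2^*=a_0X_2^*$. Also $Y_Q=X_Q$ if $Q$ is bad, and $Y_Q=a_0X_Q$ otherwise. Lemma 5(a) and (b) give $-T(Q)\ge\alpha h(Q)-\epsilon(Q)$. By (3),
$$-\Sigma\ge0.62\,m_2-\epsilon_2\ge0.13\,m_2.$$
This proves (U). Equality forces $m_2=0$, which means that $G$ is a disjoint union of cliques.

**The complete bipartite graph.** Here $Y_2^*=X_2^*$ and $Y_3^*=a_0X_3^*$. Let $Q=(v_0,v_1,v_2)$. If $Q$ spans a triangle, then $Y_Q=a_0X_Q$. Lemma 5 and (5) give $T(Q)\ge\alpha-0.34$.

Otherwise $Y_Q=X_Q$ and $|C(Q)|=d-1$, as in $K$. For $z\in C(Q)$, Lemma 5(a) and (b) give
$$D(Y_{Qz})-D(Y_3^*)\ge\theta\gamma\big(\alpha[z\not\sim v_0]-(1+\tau)[z\sim v_1]-\epsilon(Qz)\big).$$
Insert this in (1) for $Q$, and apply Lemma 5(c) to $X_2^*$ and $X_Q$. We obtain
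$$T(Q)\ge\frac\tau d\sum_{z\in C(Q)}\Big(\tfrac{1-\tau}{1+\tau}\,\alpha[z\not\sim v_0]-(1+\tau)[z\sim v_1]-\epsilon(Qz)\Big)-\tau\epsilon(Q).$$
At most $d^3m_2$ paths of length 3 begin with a triangle, and at most $d^3m_2$ end with one. Summing over $Q$ and using (4),
$$\Sigma\ge(0.62-0.34)m_2+\tau\big(0.52(m_3-m_2)-1.1\,m_2-\epsilon_3-\epsilon_2\big)\ge0.08\,m_2+0.02\,\tau m_3.$$
This proves (L). Equality forces $m_2=m_3=0$. Then $G$ is triangle-free and the neighbourhoods of adjacent vertices are completely joined, so every component is $K_{d,d}$. ∎

## 4. The Ising threshold: proof of Theorem 4

Use spins $\sigma_v=\pm1$ and weights $\exp(-J\sum_{uv}\sigma_u\sigma_v)$, where $J=\beta/2$. This changes $F_G$ by an amount depending only on $d$ and $\beta$. In this section $Z$ and $F$ refer to these weights.

### 4.1 Below the threshold

Fix $t_0<1$ and put $t=Jd$. We prove (L) for all $t\le t_0$ when $d$ is large. By Theorem 1 we may assume $t\ge1/12$. Implicit constants depend only on $t_0$.

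Use the path notation of Section 3 with $K=K_{d,d}$, and put $\delta=m_2+m_3$. We may assume $\delta>0$. By Lemma 6, $H_\ell\le\ell^2\delta$.

Let $P$ have length $\ell$, let $b_0=J$, and let $b_1,\dots,b_{\ell-1}\in[-J,J]$. Delete $v_0,\dots,v_{\ell-1}$. For each $r<\ell$ and each remaining neighbour $y$ of $v_r$, multiply the weight by $e^{b_r\sigma_y}$. Write the resulting mean of $\sigma_{v_\ell}$ as $\tanh z_P$. For $\ell=1$ this mean is $-\mathbb E\,\sigma_{v_0}\sigma_{v_1}$.

Fixing $\sigma_{v_\ell}=\pm1$ amounts to deleting $v_\ell$ and taking $b_\ell=\mp J$. Interpolating between these two values, as in (1), gives
$$z_P=b_{\ell-1}+\sum_{r\in I(P)}b_r-J\sum_{y\in C(P)}\mathbb E_{b_\ell}\tanh z_{Py},$$
where $b_\ell$ is uniform on $[-J,J]$. Iteration shows that $|z_P|\le J\sum_{j\ge0}t^j(\ell+j)=O(J\ell)$.

For $\ell\le L$, subtract the same identity for $K$:
$$z_P-z^*_\ell=\sum_{r\in I(P)}b_r-\sum_{r\in I^*_\ell}b_r-J\sum_{y\in C(P)}\mathbb E_{b_\ell}\big(\tanh z_{Py}-\tanh z^*_{\ell+1}\big)+O\big(J^2\ell\,h(P)\big).\tag{6}$$
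The sum over $y$ is omitted when $\ell=L$. Since $J\ell\le2$, the quantities $\zeta_\ell=d^{-\ell}\sum_{|P|=\ell}\sup_b|z_P-z^*_\ell|$ satisfy $\zeta_\ell\le O(JH_\ell)+t\zeta_{\ell+1}$, with $\zeta_{L+1}=0$. Hence $\zeta_\ell=O(J\ell^2\delta)$.

Now let $b_1,b_2,\dots$ be independent and uniform, and put
$$S_\ell=d^{-\ell}\sum_{|P|=\ell}\mathbb E\big(\tanh z_P-\tanh z^*_\ell\big).$$
We have $\tanh z_P-\tanh z^*_\ell=(z_P-z^*_\ell)(1+O(J^2\ell^2))$. When we average the first two sums in (6), only $b_0$ survives. With $m_1=0$ and $S_{L+1}=0$, this gives
$$S_\ell=(-1)^\ell Jm_\ell-tS_{\ell+1}+O(J^2\ell^4\delta).$$
Therefore
$$S_1=-J\sum_{\ell=2}^Lt^{\ell-1}m_\ell+O(J^2\delta)\le-J\delta\big(t^2-O(1/d)\big)<0$$
for large $d$. This is (L).

### 4.2 Above the threshold

Fix $t>1$. If (L) held for all $J<t/d$, then $F_{K_{d,d}}-F_G$ would be nondecreasing in $J$ on $[0,t/d]$ for every $G$. We contradict this for large $d$.

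Take $G$ to be $d$-regular and bipartite, with girth $g$ sufficiently large in terms of $d$. For bipartite graphs we may reverse the sign of $J$. Thus $Z_{K_{d,d}}=4^d\,\mathbb E\,e^{JSS'}$, where $S,S'$ are independent sums of $d$ uniform signs.

*At $J=1/d$.* Expand $Z_G$ over even subgraphs, each of which is an edge-disjoint union of cycles. This gives
$$Z_G\le2^n(\cosh J)^{nd/2}\prod_{\text{cycles }C}\big(1+(\tanh J)^{|C|}\big).$$
There are at most $nd(d-1)^{k-1}$ cycles of length $k$. So
$$F_G-\log2\le\frac1{4d}+\sum_{k\ge g}(1-1/d)^{k-1}\le\frac1d.$$
For independent standard Gaussians $\xi,\xi'$ we have $\mathbb E\,e^{\xi\xi'}=\infty$. The central limit theorem and Fatou's lemma give $\mathbb E\,e^{SS'/d}\to\infty$. Hence $d(F_{K_{d,d}}-F_G)\to\infty$.

*At $J=t/d$.* Let $\varphi(x)=\log(2\cosh tx)-tx^2/2$. Its maxima are at $\pm x_*$, where $x_*=\tanh tx_*>0$. They are nondegenerate because $\tanh$ is strictly concave on $(0,\infty)$. The Gibbs variational inequality, applied to independent spins of mean $x_*$, gives $F_G\ge\varphi(x_*)$.

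Using $SS'\le(S^2+S'^2)/2$ and Laplace's method,
$$Z_{K_{d,d}}^{1/2}\le2^d\,\mathbb E\,e^{JS^2/2}=\sqrt{\frac{td}{2\pi}}\int_{\mathbb R}e^{d\varphi(x)}\,dx=O_t\big(e^{d\varphi(x_*)}\big).$$
So $d(F_{K_{d,d}}-F_G)\le O_t(1)$ at $J=t/d$, contradicting monotonicity. ∎

## 5. The upper bound at all temperatures: proof of Theorem 2

We use a consistency condition in the spirit of [1]. The test function is chosen by solving a Poisson equation for the clique, as in Stein's method.

### 5.1 An identity

Let $\mathcal N_k$ be the set of vectors in $\mathbb Z_{\ge0}^q$ with sum $k$. Let $N^v\in\mathcal N_d$ count the colours on the neighbours of $v$. Given all other colours, $v$ has colour $k$ with probability $p_k(N^v)$, where $p_k(N)=\lambda^{N_k}/\sum_i\lambda^{N_i}$. Hence $2U_G=\frac1n\sum_v\mathbb E\,\mu(N^v)$, where
$$\mu(N)=\sum_kN_kp_k=\frac dq-\Phi(N),\qquad\Phi(N)=\frac1q\sum_{j<k}(N_j-N_k)(p_k-p_j).$$
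Every summand of $\Phi$ is nonnegative.

A *field* is a family of functions $f_{jk}=-f_{kj}:\mathcal N_{d-1}\to\mathbb R$. Put
$$\mathcal Lf(N)=\sum_{j,k}N_j\,p_k(N)\,f_{jk}(N-\mathbf e_j),$$
omitting terms with $N_j=0$.

For an edge $uv$, let $x$ count the colours on the neighbours of $v$ other than $u$. Let $y$ count those on the neighbours of $u$ other than $v$. Given all colours outside $\{u,v\}$, the probability $P_{jk}$ that $(\sigma_u,\sigma_v)=(j,k)$ is proportional to $\lambda^{y_j+x_k+[j=k]}$. Thus
$$P_{jk}=e^{\beta\Delta_{jk}}P_{kj},\qquad\Delta_{jk}=(x_j-x_k)-(y_j-y_k).$$
We have $\mathbb E\,\mathcal Lf(N^v)=\sum_{u\sim v}\mathbb E\,f_{\sigma_u\sigma_v}(x)$. Pairing the two orientations of each edge gives
$$\sum_v\mathbb E\,\mathcal Lf(N^v)=\sum_{uv\in E(G)}\mathbb E\,B_f,\qquad B_f=\sum_{j<k}(P_{jk}-P_{kj})\big(f_{jk}(x)-f_{jk}(y)\big).\tag{7}$$

We identify an odd function $\kappa$ with the field $f_{jk}(x)=\kappa(x_j-x_k)$. If $\kappa$ is nondecreasing, every summand of $B_\kappa$ is nonnegative. Write $\iota(z)=z$.

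In $K_{d+1}$ we always have $x=y$. So $\mathbb E_\pi\mathcal Lf=0$ for every field $f$, where
$$\pi(N)\propto\Big(\sum_i\lambda^{N_i}\Big)\prod_i\frac{\lambda^{\binom{N_i}2}}{N_i!}$$
is the law of $N^v$ in $K_{d+1}$.

### 5.2 Two colours

Let $q=2$. Any function $\kappa$ on $\{1-d,3-d,\dots,d-1\}$ defines a field by $f_{12}(x)=\kappa(x_1-x_2)$. Put
$$z=N_1-N_2,\qquad T(z)=\tanh(\beta z/2),\qquad A(z)=\tfrac14(d+z)(1+T(z)),\qquad\Phi_*=\mathbb E_\pi\Phi>0.$$
The equation $\mathcal Lf=\Phi-\Phi_*$ reads
$$A(z)\kappa(z-1)-A(-z)\kappa(z+1)=\tfrac12zT(z)-\Phi_*.\tag{8}$$
Since $A(-d)=0$, the equations for $z=d,d-2,\dots,2-d$ determine $\kappa$ uniquely. The equation for $z=-d$ then holds because both sides have $\pi$-mean zero. The function $-\kappa(-\,\cdot\,)$ is also a solution, so $\kappa$ is odd.

For $z>0$, equation (8) says that $\kappa(z-1)=\omega_z\kappa(z+1)+(1-\omega_z)r(z)$. Here $\omega_z=A(-z)/A(z)\in[0,1)$ and
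$$r(z)=\Big(\frac1{T(z)}+\frac dz\Big)^{-1}-\frac{2\Phi_*}{z+d\,T(z)}.$$
The function $r$ is strictly increasing, and $\kappa(d-1)=r(d)$. Downward induction gives $r(z)\le\kappa(z-1)<\kappa(z+1)$ for $0<z<d$. For even $d$, equation (8) at $z=0$ gives $\kappa(-1)<\kappa(1)$. By oddness, $\kappa$ is strictly increasing.

By (7),
$$2U_{K_{d+1}}-2U_G=\frac1n\sum_{uv}\mathbb E\,B_\kappa\ge0.$$
Equality forces $x=y$ for every edge and every colouring. Adjacent vertices then have equal closed neighbourhoods, so $G$ is a disjoint union of cliques. This proves Theorem 2 for $q=2$.

### 5.3 A gap for graphs other than the clique

From now on $q$ is fixed and $d\to\infty$. By Theorem 1 we may assume $\beta\ge1/(6d)$. All estimates are uniform in such $\beta$ and in $G$, and implicit constants depend only on $q$.

**Lemma 7.** If $G$ is connected, $d$-regular and not complete, then $\frac1n\sum_{uv}\mathbb E\,B_\iota=\Omega(d^{-2})$.

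*Proof.* Exchanging the colours of adjacent vertices $u,v$ changes $m(\sigma)$ by
$$\Delta_{\sigma_u\sigma_v}=\langle x-y,\ \mathbf e_{\sigma_u}-\mathbf e_{\sigma_v}\rangle.$$
Let $\eta_{uv}$ be the probability that this is nonzero. If $\Delta_{jk}\ne0$, then $|P_{jk}-P_{kj}|\ge\frac\theta2(P_{jk}+P_{kj})$. So $\mathbb E\,B_\iota\ge\theta\eta_{uv}/2$. On the event that $m$ is unchanged, the exchange is a measure-preserving involution. It therefore changes the probability of any event by at most $\eta_{uv}$.

Fix $v$, and write $\Gamma[v]$ for its closed neighbourhood. There are $u\sim v$ and $u'\sim u$ with $u'\notin\Gamma[v]$. By regularity there is $v'\sim v$ with $v'\notin\Gamma[u]$. The edges at $v$, together with $uu'$, form a tree on $S=\Gamma[v]\cup\{u'\}$. Let $\eta$ be the largest $\eta_e$ on this tree. Every transposition of $S$ is a product of at most five exchanges along the tree, so it changes probabilities by $O(\eta)$.

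Put $Q(a,b,a',b')=\langle\mathbf e_{\sigma_a}-\mathbf e_{\sigma_b},\ \mathbf e_{\sigma_{a'}}-\mathbf e_{\sigma_{b'}}\rangle$. Exchanging the colours of $u'$ and $v'$ changes $\Delta_{\sigma_u\sigma_v}$ by $2Q(u,v,u',v')$. Hence $\mathbb P(Q\ne0)=O(\eta)$ for this quadruple. Applying at most four transpositions, the same holds for any four distinct vertices of $S$.

Since $\mu\le d/q$, some neighbour of $v$ differs from it in colour with probability at least $1/2$. So any two distinct vertices of $S$ differ in colour with probability at least $1/2-O(\eta)$.

Choose $a,b,a',b'$ independently and uniformly from $S$. By Cauchy–Schwarz,
$$O(\eta+1/d)\ge\mathbb P(\sigma_a=\sigma_{a'}\ne\sigma_b=\sigma_{b'})\ge q^{-2}\,\mathbb P(\sigma_a\ne\sigma_b)^2\ge\frac1{4q^2}-O(\eta+1/d).$$
Thus $\eta=\Omega(1)$. Each edge lies in the trees of at most $2d$ vertices $v$, and $\theta=\Omega(1/d)$. The lemma follows. ∎

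It remains to prove the following.

**Lemma 8.** There is a field $f$ such that $B_f\ge\Omega(1/d)\,B_\iota$ for all $x,y$, and $\mu+\mathcal Lf\le2U_{K_{d+1}}+O(d^{-4})$ on $\mathcal N_d$.

Indeed, for connected non-complete $G$ and large $d$, identity (7) and the two lemmas give
$$2U_G\le2U_{K_{d+1}}+O(d^{-4})-\Omega(d^{-3})<2U_{K_{d+1}}.$$
Averaging over components then proves Theorem 2.

### 5.4 Proof of Lemma 8

Put
$$c=\frac1{d-1+q/\beta}=\Theta(1/d),\qquad s=\max(1,\beta^{-1/2}),\qquad\mathcal C=\{N\in\mathcal N_d:\operatorname{osc}N\le s\log^3d\}.$$
Direct calculation gives $\mathcal L\iota=\sum_jN_j(N_j-1)-(d-1)\mu$. Hence
$$\mu+c\mathcal L\iota=\frac dq-cd\Big(1-\frac1q\Big)+r,\qquad r(N)=c\Big(\big\|N-\tfrac dq\mathbf 1\big\|^2-\frac q\beta\Phi(N)\Big).\tag{9}$$

**Step 1: cancelling $r$ on $\mathcal C$.** We construct a field $g$ and a constant $r_0=o(1)$ such that
$$r+\mathcal Lg=r_0+O(d^{-4})\text{ on }\mathcal C,\qquad\mathcal Lg=o(1)\text{ on }\mathcal N_d,\qquad|B_g|\le o(c)B_\iota.\tag{10}$$

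*Case 1: $s\le d^{1/(2q)}$.* Since $|p_j-p_k|\le\beta|N_j-N_k|$, we have $r=O((s\log^3d)^2/d)$ on $\mathcal C$. Let $r_0$ be the $\pi$-weighted average of $r$ over $\mathcal C$. Then
$$\sum_{N\in\mathcal C}|r(N)-r_0|=O\big((s\log^3d)^{q+1}/d\big)=o(1).$$

Fix $N^0\in\mathcal N_d$ with $\operatorname{osc}N^0\le1$. Give every other $N\in\mathcal C$ a parent $N'=N-\mathbf e_j+\mathbf e_k$, where $N_j$ is maximal and $N_k$ is minimal. When $\operatorname{osc}N=1$, choose $j,k$ among the coordinates where $N$ differs from $N^0$. This defines a spanning tree of $\mathcal C$ rooted at $N^0$.

The formula for $\pi$ gives
$$\pi(N)N_jp_k(N)=\pi(N')N'_kp_j(N').\tag{11}$$
We have $N'_k\le N_j$. Also $p_j(N')\le p_k(N)$: there is equality if $N_j=N_k+1$, and otherwise $p_j(N')\le p_k(N')\le p_k(N)$. So $\pi(N)\le\pi(N')$.

For each tree edge $NN'$ define
$$g_{jk}(N-\mathbf e_j)=-g_{kj}(N-\mathbf e_j)=-\frac{\sum_M\pi(M)(r(M)-r_0)}{\pi(N)N_jp_k(N)},$$
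where $M$ ranges over $N$ and its descendants. Set all other values of $g$ to zero. By (11) the sums telescope, and $\mathcal Lg=r_0-r$ on $\mathcal C$.

Since $\pi(M)\le\pi(N)$ and $N_jp_k\ge d/q^2$, we have $\max|g|=o(1/d)$. This gives the other two statements in (10), because $B_\iota\ge\sum_{j<k}|P_{jk}-P_{kj}|$.

*Case 2: $s>d^{1/(2q)}$.* Put $\varepsilon=1/s=\sqrt\beta$ and $\omega=q/(d\beta)\le6q$. Let $\xi(x)$ be $\varepsilon$ times the orthogonal projection of $x$ onto $\mathbf 1^\perp$. For a function $\phi$ on $\mathbf 1^\perp$, consider the field
$$g_{jk}(x)=\omega\big(\phi(\xi(x+\mathbf e_j))-\phi(\xi(x+\mathbf e_k))\big).$$
With $\xi=\xi(N)$ we have $p_k=e^{-\varepsilon\xi_k}/\sum_ie^{-\varepsilon\xi_i}$, and
$$\mathcal Lg=\varepsilon^{-2}\sum_{j,k}(1+\varepsilon\omega\xi_j)\,p_k\,\big(\phi(\xi)-\phi(\xi-\varepsilon\mathbf e_j+\varepsilon\mathbf e_k)\big),\qquad r=\frac c\beta\Big(\|\xi\|^2+\frac q\varepsilon\sum_k\xi_kp_k\Big).\tag{12}$$

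Treat $\omega$ and $c/\beta\le1/q$ as bounded parameters. For polynomial $\phi$, both expressions expand in powers of $\varepsilon$, with coefficients that are polynomials in $\xi$. The expansion of $r$ begins at order $\varepsilon$. In $\mathcal Lg$ the term of order $\varepsilon^{-1}$ cancels by antisymmetry, and the term of order one is
$$\mathcal L_0\phi=(1+\omega)\,\xi\cdot\nabla\phi-\operatorname{tr}\nabla^2\phi.$$
On a homogeneous polynomial of degree $k$, the operator $\mathcal L_0$ acts as multiplication by $(1+\omega)k$, up to terms of lower degree. So it is invertible on polynomials modulo constants.

We can therefore choose polynomials $\phi_1,\dots,\phi_{8q}$ successively, of bounded degrees and coefficients, with the following property. For $\phi=\sum_i\varepsilon^i\phi_i$, the coefficients of $\varepsilon,\dots,\varepsilon^{8q}$ in $r+\mathcal Lg$ are constants. On $\mathcal C$ we have $\|\xi\|=O(\log^3d)$, so the Taylor remainder is at most $\varepsilon^{8q+1}(\log d)^{O(1)}=O(d^{-4})$. This proves the first statement in (10), with $r_0=O(\varepsilon)$.

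Now multiply $\phi$ by a smooth cutoff with bounded derivatives that equals $1$ for $\|\xi\|\le\log^4d$ and $0$ for $\|\xi\|\ge2\log^4d$. This does not change $\mathcal Lg$ on $\mathcal C$. The first and second derivatives of the new $\phi$ are everywhere at most $\varepsilon(\log d)^{O(1)}$. A second-order Taylor expansion in (12), with the same cancellation, gives $\mathcal Lg=o(1)$ everywhere.

For the last statement in (10), let $w=\operatorname{osc}(x-y)=\max|\Delta_{jk}|$. The second derivative bound gives $|g_{jk}(x)-g_{jk}(y)|\le o(c)w$. Hence
$$|B_g|\le o(c)\,w(1-e^{-\beta w}).$$
If $B_g\ne0$, we may assume by symmetry that $\|\xi(x)\|\le3\log^4d$, so that $\beta\operatorname{osc}x=o(1)$. Let $j$ and $k$ be coordinates where $x-y$ is largest and smallest. Then $y_j\le\min y+\operatorname{osc}x$, so $P_{jk}\ge(1-o(1))q^{-2}$. Since $B_\iota\ge P_{jk}\,w(1-e^{-\beta w})$, this completes (10).

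**Step 2: flattening the linear field.** Put $R=s\log^2d$. Let $\psi$ be the odd function with increments
$$\psi(i)-\psi(i-1)=\min\big(1,e^{(i-R)/s}\big)\qquad(i\ge1).$$
Define
$$\kappa=\iota-\Big(1-\frac1{4q}\Big)\psi,\qquad f=c\kappa+g.$$
The function $\kappa-\iota/(4q)$ is nondecreasing. So $B_f\ge c\big(\frac1{4q}-o(1)\big)B_\iota$, as required.

A pair of colours with $z=N_j-N_k\ge0$ contributes
$$N_jp_k\psi(z-1)-N_kp_j\psi(z+1)$$
to $\mathcal L\psi$. If $z\le R/2$, this is $O(d^{-4})$, because all increments involved are $O(e^{-(\log d)^2/2})$.

If $z>R/2$, comparing the last two increments with the preceding $\lceil s\rceil$ gives $\psi(z+1)\le(1+O(1/s))\psi(z-1)$. On the other hand, $p_k/p_j=e^{\beta z}\ge1+(\log d)^2/(2s)$. So the contribution is nonnegative.

Put $\mu_0=\frac dq-cd(1-\frac1q)+r_0=\frac dq+O(1)$. By (9) and (10),
$$\mu+\mathcal Lf\le\mu_0+O(d^{-4})\text{ on }\mathcal C,\qquad\mu+\mathcal Lf=\mu_0+O(d^{-4})\text{ if }\operatorname{osc}N\le R/2.\tag{13}$$

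**Step 3: outside $\mathcal C$.** For $z=N_j-N_k\ge0$ we have $p_k-p_j\ge\beta zp_j$ and $0\le\kappa(z)\le z/(4q)+R$. Since $\kappa$ is increasing, the pair contributes to $c\mathcal L\kappa$ at most
$$c(N_jp_k-N_kp_j)\kappa(z)\le c\Big(d+\frac1\beta\Big)(p_k-p_j)\kappa(z)\le(1+o(1))(p_k-p_j)\Big(\frac z{4q}+R\Big).$$
Thus $c\mathcal L\kappa\le(1+o(1))(\Phi/4+q^2R\operatorname{osc}p)$.

Let $N\notin\mathcal C$, so that $w=\operatorname{osc}N>R\log d$. The pair of most and least frequent colours gives
$$\Phi\ge\frac wq\operatorname{osc}p\ge\frac w{q^2}(1-e^{-\beta w})=\Omega(\log^3d).$$
The first of these inequalities shows that $c\mathcal L\kappa\le\Phi/2$ for large $d$. Consequently
$$\mu+\mathcal Lf\le\frac dq-\frac\Phi2+o(1)\le\mu_0\qquad\text{outside }\mathcal C.\tag{14}$$

**Step 4: identifying $\mu_0$.** Let $w=\operatorname{osc}N>R/2$, and let $\operatorname{osc}N^0\le1$. We have $\prod_iN_i!\ge\prod_iN_i^0!$ and $\|N-\frac dq\mathbf 1\|^2\ge w^2/2$. The formula for $\pi$ gives
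$$\pi(N)\le\frac{\pi(N)}{\pi(N^0)}\le q\,e^{-\beta(w^2/4-w-q)}\le q\,e^{-(\log d)^4/32}.$$
Both $|\mathcal N_d|$ and $|\mu+\mathcal Lf|$ are bounded by a power of $d$. So (13) yields
$$2U_{K_{d+1}}=\mathbb E_\pi(\mu+\mathcal Lf)=\mu_0+O(d^{-4}).$$
Together with (13) and (14), this proves Lemma 8 and hence Theorem 2. ∎
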